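\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}
\def\pf{\noindent{\it Proof. }}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
{\Large\bf Bijective proofs for the mock theta conjectures and\\[6pt]
for all linear relations among mock theta series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bijective proofs of identities for mock theta functions have so far been found one identity at a time. In this paper, we first prove Ramanujan's mock theta conjectures bijectively, by means of odd Ferrers graphs and a dissection of a three-dimensional lattice. We then show that this method is complete. In a positive definite space of dimension at least seven, every linear relation among theta series comes from cutting into lattice cosets and applying isometries. Every linear relation among the indefinite theta series of Zwegers on a given space comes from finitely many cuts and affine moves, after multiplication by one nonzero theta series. Consequently, every linear relation among theta series and mock theta series of one weight has a bijective proof built from such moves and two classical bijections.
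\end{abstract}

\section{Introduction}

This paper has two aims. The first is to prove the mock theta conjectures bijectively. The second is to show that the method used, which cuts sets of lattice points into finitely many pieces and moves the pieces, proves every linear relation among mock theta series of a given weight. We begin with some notation.

We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and $\qb nm_q$ for the Gaussian coefficient, which is $0$ unless $0\le m\le n$. We put
\[
J_m=(q^m;q^m)_\infty,\quad \eta_m=q^{m/24}J_m,\quad J_{a,m}=(q^a,q^{m-a},q^m;q^m)_\infty,\quad \psi(q)=\sum_{n\ge0}q^{n(n+1)/2}.
\]
Let $\sg(x,y)=\frac12(\sgn x+\sgn y)$, where $\sgn0=0$. The symbol $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

Andrews, Dixit and Yee \cite{ady} interpreted the third order mock theta functions $\omega(q)$ and $\nu(q)$ in terms of partitions. Andrews and Yee \cite{ay} refined these results and asked for bijective proofs, which were supplied by Li and Yang \cite{ly}. An \emph{odd Ferrers graph} is a nonempty Ferrers graph with $0$ in the corner, $1$ in the other boxes of the first row and first column, and $2$ elsewhere. Its size is the sum of its entries. Counting these graphs in two ways, Li and Yang showed that
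\begin{equation}\label{omega}
\omega(y,z;q):=\sum_{n\ge0}\frac{y^nz^nq^{2n^2+2n}}{(yq;q^2)_{n+1}(zq;q^2)_{n+1}}=\sum_{i,j\ge0}(yq)^i(zq)^j\qb{i+j}i_{q^2}.
\end{equation}
As Berndt, Dixit and Gupta \cite{bdg} stressed, \eqref{omega} contains the universal mock theta function
\[
g(x;q)=\sum_{n\ge0}\frac{q^{n(n+1)}}{(x;q)_{n+1}(q/x;q)_{n+1}}.
\]

The best known identities involving $g$ are the ten \emph{mock theta conjectures} from Ramanujan's lost notebook. Andrews and Garvan \cite{ag} showed that they form two groups of five equivalent identities, and Hickerson proved them. We state one from each group, using the fifth order functions
\[
F_0(q)=\sum_{n\ge0}\frac{q^{2n^2}}{(q;q^2)_n},\qquad F_1(q)=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}}.
\]

\begin{thm}{\rm\cite{hick}}\label{thmH}
We have
\begin{align}
F_0(q)-1+\frac{q\,\psi(q^5)}{(q^4,q^6;q^{10})_\infty}&=q\,g(q;q^5),\label{mtc1}\\[4pt]
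F_1(q)&=q\,g(q^2;q^5)+\frac{\psi(q^5)}{(q^2,q^8;q^{10})_\infty}.\label{mtc2}
\end{align}
\end{thm}

All terms here count partitions. The series $qF_1(q)$ counts nonempty partitions into odd parts in which every odd number below the largest part occurs at least twice, and $F_0(q)-1$ counts those in which the largest part is repeated too. By \eqref{omega}, $g(q^a;q^5)$ counts Ferrers graphs with $0$ in the corner, $a$ in the rest of the first row, $5-a$ in the rest of the first column, and $5$ elsewhere. Further proofs of Theorem \ref{thmH} were given by Folsom \cite{fol}, Hickerson and Mortenson \cite{hm}, and Andersen \cite{and}. To our knowledge none is bijective.

We call a bijective proof \emph{elementary} if it is assembled, by the involution principle and cancellation, from finitely many cuts and affine moves of sets of lattice points, the classical bijections for Jacobi's triple product and for $J_1^3$, and regroupings of infinite products. Section \ref{sec2} makes this precise.

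\begin{thm}\label{thmA}
Dyson's map, the successive rank sieve and an explicit elementary proof together give size-preserving bijections between the objects counted by the two sides of \eqref{mtc1}, and of \eqref{mtc2}.
\end{thm}

The more basic question behind \cite{ay,ly} is which identities admit such proofs. Let $(V,Q)$ be a nondegenerate rational quadratic space, with bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$. A function on $V$ is \emph{periodic} if it is a rational linear combination of indicator functions of cosets of full lattices. These functions form a space $\cS(V)$, on which the group $O(V)$ of rational isometries acts. We write
\[
\theta(f)=\sum_{v\in V}f(v)q^{Q(v)}.
\]
If $V$ is positive definite, then clearly $\theta(\phi-\gamma\phi)=0$ for $\gamma\in O(V)$. We prove that there are no other relations.

\begin{thm}\label{thmB}
Let $V$ be positive definite of dimension at least $7$, and let $\phi\in\cS(V)$. Then $\theta(\phi)=0$ if and only if
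\[
\phi=\sum_{i=1}^r(\phi_i-\gamma_i\phi_i)
\]
for some $\phi_i\in\cS(V)$ and $\gamma_i\in O(V)$.
\end{thm}

For example, suppose that two lattices in $V$ have the same theta series. Take a suitable number of copies of each, and adjoin the same finite family of cosets to both. Then one collection can be cut into finitely many cosets and reassembled by isometries into the other.

Now let $V$ have signature $(n,1)$, and put $s_c(v)=\sgn(c,v)$. A term $\phi s_c$, with $\phi\in\cS(V)$ and $c\ne0$, is \emph{admissible} if $Q(c)<0$, or if $Q(c)=0$ and $\phi$ vanishes on $c^\perp$. A \emph{wedge function} is a finite sum $f$ of admissible terms that vanishes wherever $Q<0$. We call $\theta(f)$ a \emph{mock theta series} of weight $(n+1)/2$. These are the indefinite theta series of Zwegers \cite{zw}. They include the Hecke-type double sums and Appell--Lerch sums through which Ramanujan's mock theta functions are expressed \cite{a86,hm,zw}. We write $f\sim0$ if $f$ can be reduced to zero by finitely many cuts and affine moves.

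\begin{thm}\label{thmC}
Let $f$ be a wedge function with $\theta(f)=0$. Then there is a periodic function $u$ on a positive definite space such that $\theta(u)\ne0$ and $f\times u\sim0$.
\end{thm}

The last theorem allows the terms of an identity to come from unrelated quadratic forms.

\begin{thm}\label{thmD}
Let $V_1,\dots,V_r$ have the same dimension. For each $i$, let $f_i$ be either a periodic function on a positive definite $V_i$, or a wedge function on $V_i$. If $\theta(f_1)+\dots+\theta(f_r)=0$, then this identity has an elementary bijective proof.
\end{thm}

Since factors can be cancelled, this also covers identities that take the stated form once denominators are cleared. Theorems \ref{thmB}--\ref{thmD} are completeness theorems. They assume that an identity is true, and conclude that it has a finite combinatorial certificate, which can be checked without modular forms.

Lattice dissections have long been used to prove particular theta identities. See Cao \cite{cao} and Chen, Zhou and Zhu \cite{czz} for general formulas, Sandon and Zanello \cite{sz} for partition bijections, and Conway and Sloane \cite{cs} for isospectral lattices. The closest converse result that we know is Mumford's description of moduli of abelian varieties by Riemann's theta relations \cite{mum}, which concerns polynomial equations rather than linear relations on a fixed space. We take from Zwegers \cite{zw} the idea of splitting a cone at an isotropic vector, and the computation in Section \ref{sec3} is a geometric relative of those in \cite{hick,hm}. The proof of Theorem \ref{thmB} rests on the theta correspondence, and uses a pole of an $L$-function much as Bergeron, Millson and Moeglin \cite{bmm} do.

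In Section \ref{sec2}, we define the permitted operations and give a dissection for Kronecker's identity. Theorem \ref{thmA} is proved in Section \ref{sec3}, Theorem \ref{thmB} in Section \ref{sec4}, and Theorems \ref{thmC} and \ref{thmD} in Section \ref{sec5}. Section \ref{sec6} contains some further remarks.

\section{Cuts, moves and matchings}\label{sec2}

A \emph{piece} is the intersection of a lattice coset in $\Q^d$ with finitely many open or closed rational half-spaces, together with a \emph{size}. The size is a rational polynomial of degree at most two, and only finitely many points of the piece may have size below any given bound. A \emph{cut} replaces a piece by finitely many pieces that partition it. A \emph{move} replaces a piece by its image under an affine map that is injective on it and preserves size. For rational linear combinations $f,f'$ of pieces, we write $f\sim f'$ if $f-f'$ is a rational linear combination of the relations given by cuts and moves. This is compatible with Cartesian products, in which sizes add. A combination of pieces that changes sign under a size-preserving affine involution is equivalent to $0$.

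Wedge functions are combinations of pieces. Indeed, since $s_{-c}=-s_c$, we may take all $c_i$ in $f=\sum\phi_is_{c_i}$ in the closure of one component of $\{Q<0\}$. The vanishing of $f$ on that component means that $\sum\phi_i=0$. Hence $f=\sum\phi_i(s_{c_i}-s_c)$ for any $c$ in that component, and each summand has finitely many points below any bound \cite[Ch.~2]{zw}.

A \emph{signed set} $X=X^+\sqcup X^-$ has sizes in some $\frac1N\Z$, with finitely many elements below any bound. A \emph{matching} between $X$ and $Y$ is a size-preserving bijection $X^+\sqcup Y^-\to X^-\sqcup Y^+$. If there are no negative elements, it is an ordinary bijection. Matchings can be added and multiplied, and can be composed by the involution principle \cite{gm}. In particular, if $f\sim f'$, then $kf$ and $kf'$ are matched for some integer $k\ge1$.

\begin{lem}\label{cancel}
Let $U$ be a signed set with nonzero generating function. A matching between $X\times U$ and $Y\times U$ yields, by an explicit recursion, a matching between $X$ and $Y$.
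\end{lem}

\pf After pairing off finitely many elements of $U$ and shifting sizes, we may assume that $U$ consists of $k\ge1$ elements of size $0$, all of one sign, and a set $U'$ of elements of positive size. Suppose that $X$ and $Y$ have been matched in sizes less than $n$. Then $X\times U'$ and $Y\times U'$ are matched in size $n$. By composition, so are $kX$ and $kY$. This last matching is a $k$-regular bipartite multigraph, which contains a perfect matching. A canonical choice is given in \cite{fp}. \qed

An \emph{elementary bijective proof} is a matching obtained by finitely many sums, products, compositions and applications of Lemma \ref{cancel} from the following, with $q$ replaced by any positive rational power:
\begin{enumerate}
\item cuts and moves;
\item Sylvester's bijection for the triple product identity (see \cite{pak});
\item the involution of Joichi and Stanton \cite{js} for $J_1^3=\sum_{r\ge0}(-1)^r(2r+1)q^{r(r+1)/2}$;
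\item the sorting of parts into residue classes, and the evident matchings for $(1-x)/(1-x)=1$ and $(1-x)(1+x)=1-x^2$ applied to the factors of a product.
\end{enumerate}
When no confusion can arise, we use the same symbol for a signed set and its generating function.

For rational $a,b$ with $0<a,b<1$, and any rational $c$, define
\[
K(a,b)=\sum_{i,j\in\Z}\sg(i+a,j+b)\,q^{(i+a)(j+b)},\qquad
\vartheta(c)=\sum_{k\in\frac12+\Z}(-1)^{k+1/2}q^{(k+c)^2/2}.
\]
Let $E$ be the set of $(t,i)\in(\frac12+\Z)\times\Z$ with size $t^2/2$ and weight $(-1)^{t-1/2}([i\ge0]-[i\ge t+\frac12])$. By (2) and (3),
\[
\vartheta(c)=q^{(c-1/2)^2/2}(q^c,q^{1-c},q;q)_\infty,\qquad E=\eta_1^3 .
\]
The next lemma is a geometric form of Kronecker's identity. For a different bijective proof of the identity, see \cite{cl}.

\begin{lem}\label{kron}
We have $K(a,b)\,\vartheta(a)\,\vartheta(b)\sim E\,\vartheta(a+b)$.
\end{lem}

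\pf Let $k,l$ be the variables of $\vartheta(a),\vartheta(b)$. Put $u=j+k$, $v=i+l$ and $s=i+j$. A point on the left has weight $(-1)^{u+v+1-s}([i\ge0]-[j<0])$ and size
\[
\tfrac12(s-u)^2+(u-v)i+\tfrac12v^2+c=\tfrac12(s-v)^2+(v-u)j+\tfrac12u^2+c,
\]
where $c=au+bv+\frac12(a+b)^2$.

Suppose that $u>v$. Since $0<a,b<1$, each of the sets $\{i\ge0\}$ and $\{j<0\}$ has finitely many points below any bound. The first cancels under $s\mapsto2u-s$ with $i,u,v$ fixed. The second cancels under $s\mapsto 2v-s$ with $j,u,v$ fixed. The case $u<v$ is symmetric, because $[i\ge0]-[j<0]=[j\ge0]-[i<0]$.

For $u=v$ put $t=s-u$. The size is $\frac12t^2+\frac12(u+a+b)^2$, and the weight is $(-1)^{t-1/2}(-1)^{u+1/2}$ times
\[
\big([i\ge0]-[i\ge u+\tfrac12]\big)+\big([i\ge u+\tfrac12]-[i\ge t+u+1]\big).
\]
The first bracket cancels under $t\mapsto-t$. The second becomes $E\,\vartheta(a+b)$ when $i$ is shifted by $u+\frac12$. \qed

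\section{Bijective proofs of the mock theta conjectures}\label{sec3}

We treat both identities together. Let $h=1$ and $F=F_0(q)-1$ for \eqref{mtc1}, and let $h=3$ and $F=F_1(q)$ for \eqref{mtc2}. Put $a=(h+1)/2$. Define
\[
\sigma(x)=\begin{cases}1,&x\equiv h,\,4h\pmod{10},\\ -1,&x\equiv 6h,\,9h\pmod{10},\\ 0,&\text{otherwise.}\end{cases}
\]
Then $\sigma(-x)=\sigma(x+5)=-\sigma(x)$ and $\sigma(a)=1$. Put
\[
T=\sum_{\substack{A\equiv h\ (5)\\ C\text{ odd}}}\sigma(A)\sg(C,4A-5C)\,q^{A^2/5-C^2/8},\qquad
P=\sum_{\substack{m\equiv a\ (5)\\ G\equiv-m\ (5),\ G\text{ odd}}}\sigma(m)\sg(m,G)\,q^{m(3m+G)/10}.
\]
Negating both variables shows that dropping the first congruence doubles each sum.

\subsection{From odd Ferrers graphs to lattice points}

Let $\Omega_k(q)=\sum_{i-j=k}q^{i+j}\qb{i+j}i_{q^2}$ count the odd Ferrers graphs with $k$ more columns than rows. For $k\ge0$ we have $\Omega_{\pm k}(q)=q^kD_k(q^2)$, where $D_k(q)=\sum_jq^j\qb{2j+k}j_q$ counts the partitions of rank at most $k+1$, including the empty one. Dyson's map \cite{dy} takes a partition $\lambda$ of larger rank, removes its first row, and adds a first column of length $\lambda_1-k-3$. It proves that $D_k+q^{k+3}D_{k+3}=1/J_1$. Iterating, we obtain a matching for
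\begin{equation}\label{dyson}
J_2\,\Omega_k(q)=\sum_{r\in\Z}(-1)^r\sg(k+\tfrac12,r+\tfrac12)\,q^{3r(r+1)+k(2r+1)}\qquad(k\in\Z),
\end{equation}
where for $k<0$ we have replaced $r$ by $-1-r$.

\begin{lem}\label{lattice}
There are matchings for $J_5\,g(q^a;q^5)=q^{-3a(5-a)/10}P$ and $J_2F=q^{-3h^2/40}\,T$.
\end{lem}

\pf By \eqref{omega}, $g(q^a;q^5)=\sum_kq^{k(a-5/2)}\Omega_k(q^{5/2})$. Apply \eqref{dyson}, and put $m=5r+a$ and $G=10k+15-6a$. This gives the first identity.

For the second, let $\delta=(3-h)/2$. Schur's polynomial identity
\[
\sum_nq^{n^2+\delta n}\qb{M-\delta-n}{n}_q=\sum_j(-1)^jq^{j(5j+1-4\delta)/2}\qb{M}{\lfloor(M-5j)/2\rfloor+\delta}_q
\]
has a classical combinatorial proof by the successive rank sieve \cite{a72,bre}. Replace $q$ by $q^2$, multiply by $q^M$, and sum over $M\ge0$. The left side becomes $q^{-\delta}F$. On the right, separate $M-5j$ by its parity $\epsilon$. We get
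\[
q^{-\delta}F=\sum_{j\in\Z}\ \sum_{\epsilon\in\{0,1\}}(-1)^jq^{j(5j+1-4\delta)}\,\Omega_k(q),\qquad k=5j+\epsilon-2\delta .
\]
Insert \eqref{dyson}, and put $A=5(j+r)+h$ and $C=4r+3-2\epsilon$. The sign is $\sigma(A)$, and the exponent is $A^2/5-C^2/8-3h^2/40-\delta$. Moreover $C$ has the sign of $r+\frac12$, and $4A-5C$ has the sign of $k+\frac12$ unless $k=0$. The exception changes the sum by $\sum_r(-1)^rq^{3r(r+1)}$, which cancels under $r\mapsto-1-r$. \qed

\subsection{The dissection}

Define
\[
\kappa(x,y)=\sum_{\substack{X\equiv hx\ (10)\\Y\equiv hy\ (10)}}\sg(X,Y)\,q^{XY/10},\qquad
\kappa'(x,y)=\sum_{\substack{X\equiv hx\ (20)\\Y\equiv hy\ (20)}}\sg(X,Y)\,q^{XY/20}.
\]
Both are symmetric in $x,y$, and change sign when both arguments are negated. Doubling $X$ and splitting the class of $Y$ gives
\begin{equation}\label{split}
\kappa(x,y)\sim\kappa'(2x,y)+\kappa'(2x,y+10),\qquad\text{and also}\qquad \kappa'(x,-x)\sim0 .
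\end{equation}
Let $\chi=\left(\frac{12}{\cdot}\right)$, so that $\chi(x+6)=-\chi(x)$. By (2), we may regard $2\eta_m$ as the signed set $\sum_{B\in\Z}\chi(B)q^{mB^2/24}$.

\begin{lem}\label{dissect}
We have $\eta_5\,T\sim\eta_2\,\big(P-\kappa(2,6)\big)$.
\end{lem}

\pf Let $w=A^2/5+5B^2/24-C^2/8$, with $B$ and $C$ odd. Let $G=5C-4A$ and $N=5B-G$. Since $\sg(C,-G)=\sg(C,N)+\sg(-N,-G)$, we have $4\eta_5T\sim S_1+S_2$, where
\[
S_1=\sum\sigma(A)\chi(B)\sg(C,N)\,q^w,\qquad S_2=\sum\sigma(A)\chi(B)\sg(-N,-G)\,q^w .
\]
Both come from wedge functions. Indeed, $N$ is the pairing with an isotropic vector, and $N=0$ forces $\sigma(A)=0$.

\emph{The sum $S_1$.} Adding $S_1$ to its image under $A\mapsto-A$ gives
\[
2S_1\sim\sum\sigma(A)\chi(B)\sg(4A+5B-5C,\,4A-5B+5C)\,q^w .
\]
Put $B=Y-3Z$ and $C=Y-5Z$, so that $w=Y^2/12+A^2/5-5Z^2/4$. The terms with $Z$ odd cancel under $Y\mapsto-Y$. For $Z=2z$ we have $\chi(B)=(-1)^z\chi(Y)$, and the sum over $Y$ is $2\eta_2$. With $x=A+5z$ and $y=A-5z$, we obtain
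\begin{equation}\label{S1}
S_1\sim\eta_2\sum_{x\equiv y\ (10)}\sigma(x)\sg(x,y)\,q^{xy/5}\sim2\eta_2\big(\kappa'(2,2)+\kappa'(8,8)\big).
\end{equation}

\emph{The sum $S_2$.} Put $D=2A-C$. Then $D$ and $G$ run over the odd integers with $D\equiv G\pmod 6$, and
\[
w=D^2/12+(25B^2-G^2)/120,\qquad \sigma(A)=(-1)^{(D-G)/6}\sigma(G).
\]
If $3\mid G$, the terms cancel under $D\mapsto-D$. Otherwise the sum over $D$ is $\chi(G)\eta_2$.

Now put $u=(5B-G)/2$ and $v=(5B+G)/2$, so that $u+v$ is an odd multiple of $5$. We have
\[
\chi(BG)=-\chi(v^2-u^2)=-(-1)^u\big([3\mid u]-[3\mid v]\big).
\]
Therefore
\[
S_2\sim\eta_2\sum\sigma(v-u)(-1)^u\big([3\mid u]-[3\mid v]\big)\sg(u,v-u)\,q^{uv/30}.
\]
In the part with $[3\mid v]$, interchange $u$ and $v$. Then write $u=3m$, and note that $\sigma(v-u)(-1)^u=\sigma(m)$. Since $\sg(u,v-u)-\sg(v,u-v)=2\sg(u,v-u)-\sg(u,v)$, we find
\begin{equation}\label{S2}
S_2\sim\eta_2\sum_{\substack{v\equiv2m\ (5)\\ v+m\text{ odd}}}\sigma(m)\big(2\sg(m,v-3m)-\sg(m,v)\big)q^{mv/10}
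\sim\eta_2\big(4P-2\kappa(1,2)-2\kappa(3,4)\big).
\end{equation}

Finally, \eqref{split} gives
\begin{align*}
\kappa(1,2)&\sim\kappa'(2,2)+\kappa'(2,12),&\kappa(3,4)&\sim\kappa'(6,4)\sim\kappa(2,6),\\
\kappa(6,2)&\sim\kappa'(12,2)+\kappa'(12,12),&\kappa'(8,8)&\sim-\kappa'(12,12).
\end{align*}
Hence $\kappa'(2,2)+\kappa'(8,8)-\kappa(1,2)-\kappa(3,4)\sim-2\kappa(2,6)$. Adding \eqref{S1} and \eqref{S2} completes the proof. \qed

\noindent{\it Proof of Theorem \ref{thmA}.}
With sizes multiplied by $10$, the set $K(\frac15,\frac35)$ is $\kappa(2,6)$ for $h=1$, and $-K(\frac25,\frac15)$ is $\kappa(2,6)$ for $h=3$. Lemmas \ref{cancel} and \ref{kron} therefore match $\kappa(2,6)$ with
\[
q^{6/5}J_{10}^3/J_{4,10}\quad(h=1),\qquad -q^{4/5}J_{10}^3/J_{2,10}\quad(h=3).
\]
Combine Lemmas \ref{lattice} and \ref{dissect}, and cancel $J_2J_5$. This matches $F$ with
\[
q\,g(q^a;q^5)-q^{-3h^2/40-1/8}\,\kappa(2,6)/J_5 .
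\]
By (2) and (4), $J_{10}^2/J_5$ is matched with $\psi(q^5)$. We obtain matchings for \eqref{mtc1} and \eqref{mtc2}. Neither identity has negative terms, so these matchings are bijections. \qed

\section{Linear relations among theta series}\label{sec4}

In this section $V$ is positive definite of dimension $n\ge7$, and $\rho=n/2-1$. We use complex coefficients. This does not affect Theorem \ref{thmB}, since its conclusion is a linear condition defined over $\Q$. Thus $\cS(V)$ is the space of locally constant, compactly supported functions on $V\otimes\A_f$, where $\A_f$ is the ring of finite ad\`eles.

\subsection{The local theta correspondence}

Let $V_p=V\otimes\Q_p$, which has Witt index at least $2$. Let $G_p=O(V_p)$, and let $H_p$ be the metaplectic double cover of $SL_2(\Q_p)$. The group $G_p\times H_p$ acts on the Schwartz space $\cS(V_p)$ by the Weil representation. The upper unipotent subgroup $N\subset H_p$ acts by the characters $b\mapsto\psi_p(bQ(x))$, where $\psi_p$ is the standard additive character. The torus acts by $\phi(x)\mapsto|t|^{n/2}\phi(tx)$, up to a unitary character. For an irreducible smooth representation $\pi$ of $G_p$, which is self-dual, let $\Theta(\pi)$ be the $H_p$-module of coinvariants $(\cS(V_p)\otimes\pi)_{G_p}$. We use the following results.
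\begin{enumerate}
\item[(a)] $\Theta(\pi)$ has finite length. If nonzero, it has a unique irreducible quotient, which determines $\pi$ \cite{mvw,gt}. Every irreducible representation of $H_p$ on which the kernel of the covering acts as on $\cS(V_p)$ is such a quotient (the stable range, \cite{mvw}).
\item[(b)] If $Q(x)\neq0$, then $\pi$ has at most one $O(x^\perp)$-invariant functional up to scalars \cite{agrs}.
\item[(c)] $\Theta(\pi)$ and $\Theta(\pi\otimes\det)$ are not both nonzero, by the conservation relation \cite{sunzhu}.
\end{enumerate}
Let $P\subset G_p$ be the stabilizer of an isotropic line, with unipotent radical $U$ and Levi factor $\Q_p^\times\times O(V_0)$. Let $I_P(\xi)$ be the representation obtained from $\xi\otimes1$ by normalized induction.

\begin{lem}\label{local}
The module $\Theta(\pi)$ is zero or irreducible. If $\Theta(\pi)_N\ne0$, then $\pi$ embeds in some $I_P(\xi)$.
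\end{lem}

\pf For $t\ne0$, the $\psi_p(t\,\cdot)$-twisted Jacquet module of $\cS(V_p)$ is the Schwartz space of the single orbit $\{Q=t\}$. By (b), the corresponding twisted Jacquet module of $\Theta(\pi)$ has dimension at most one.

The untwisted Jacquet module of $\cS(V_p)$ is the Schwartz space of $\{Q=0\}$. This set is the union of $\{0\}$ and one orbit with stabilizer $O(V_0)U$. Hence, for $\pi\ne1$, the space $\Theta(\pi)_N$ is a quotient of $(\pi_U)_{O(V_0)}$. This is compatible with the normalized actions of $\Q_p^\times$, up to inversion and a unitary twist. The second assertion follows by Frobenius reciprocity; it is clear for $\pi=1$.

Suppose that $\Theta(\pi)\neq0$, and let $\sigma$ be its irreducible quotient. By (a), $\Theta(\pi)$ is indecomposable. If $\sigma$ is supercuspidal, it follows that $\Theta(\pi)=\sigma$. Otherwise all constituents of $\Theta(\pi)$ are constituents of one principal series $I(\lambda)$ of $H_p$. If $I(\lambda)$ is irreducible, its twisted Jacquet modules are nonzero, so it occurs only once and we are done.

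If $I(\lambda)$ is reducible, then $|\lambda|=|\cdot|^s$ with $|s|\le1$. It has two non-isomorphic constituents $\sigma,\sigma'$, each with a one-dimensional Jacquet module. By (a), $\sigma'$ is the quotient of $\Theta(\pi')$ for some $\pi'\not\cong\pi$. Neither $\pi$ nor $\pi'$ is trivial, because the functional $\phi\mapsto\phi(0)$ gives $\Theta(1)$ the exponent $\rho>1$. So each embeds in $I_P(\xi)$ or $I_P(\xi^{-1})$, where $\xi$ is a fixed unitary twist of $\lambda$. These two representations have the same constituents.

By the geometric lemma, $I_P(\xi)_U$ is glued from $\xi\otimes1$, $\xi^{-1}\otimes1$, and a module on which $\Q_p^\times$ has exponent $\pm(\rho-1)$. As $\rho-1>1$, the last module cannot contribute to $\Theta(\pi)_N$ or $\Theta(\pi')_N$. Therefore
\[
\dim\Theta(\pi)_N+\dim\Theta(\pi')_N\le2 .
\]
Both terms are positive. Hence $\dim\Theta(\pi)_N=1$, and $\Theta(\pi)=\sigma$. \qed

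\subsection{Nonvanishing of theta lifts}

Let $\Gamma=O(V)$ and $G=O(V\otimes\A_f)$. The quotient $\Gamma\backslash G$ is compact. The space $\mathcal A$ of locally constant functions on it is a direct sum of irreducible unitary representations $\pi=\otimes_p\pi_p$ with finite multiplicities. We view these as cuspidal automorphic representations with trivial archimedean component. For $\phi\in\cS(V)$ and $\Phi\in\mathcal A$, the \emph{theta lift} is
\[
\theta(\phi,\Phi)=\int_{\Gamma\backslash G}\theta(g\phi)\,\Phi(g)\,dg .
\]
Put $\Theta(\pi)=(\cS(V)\otimes\pi)_G$. If nonzero, it is the restricted tensor product of the $\Theta(\pi_p)$. By Lemma \ref{local} it is then an irreducible module for the metaplectic group $H$ over $\A_f$, and by (a) it determines $\pi$. We need two more results.
\begin{enumerate}
\item[(d)] (Oh \cite[Theorem 1.1]{oh}.) Suppose that $p$ is odd and $V_p$ has a self-dual lattice. Let $\varphi$ be the matrix coefficient of a spherical unit vector in a unitary representation of $SO(V_p)$ with no nonzero vector fixed by the image of $\mathrm{Spin}(V_p)$. Let $\Sigma$ be a set of pairwise strongly orthogonal positive roots. For a dominant element $d$ of the split torus with $|\beta(d)|=p^{m_\beta}$, we have
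\[
|\varphi(d)|\le\prod_{\beta\in\Sigma}(m_\beta+1)p^{-m_\beta/2}.
\]
\item[(e)] (Ginzburg, Jiang and Soudry \cite[Theorem 1.1]{gjs}, extending Moeglin \cite{moe}; see also \cite{bmm}.) Let $\pi$ be an irreducible space of cusp forms on $O(V\otimes\A)$. Suppose that its partial standard $L$-function is holomorphic for $\mathrm{Re}\,s>n/2-1$ and has a pole at $n/2-1$. Then there is an automorphic character $\epsilon=\prod_v\epsilon_v$, with each $\epsilon_v\in\{1,\det\}$, such that $\pi\otimes\epsilon$ has a nonzero ad\`elic theta lift to the metaplectic cover of $SL_2$.
\end{enumerate}

\begin{lem}\label{global}
Let $\pi\subset\mathcal A$ be an irreducible subspace with $\Theta(\pi)\ne0$. Then $\theta(\phi,\Phi)\ne0$ for some $\phi\in\cS(V)$ and $\Phi\in\pi$.
\end{lem}

\pf Suppose first that some $\pi_p$ has a nonzero vector fixed by the image of $\mathrm{Spin}(V_p)$. By strong approximation for the spin group, $\pi$ is a character. For every $p$, the module $\Theta(\pi_p)$ has a nonzero twisted or untwisted Jacquet module. So $\pi_p$ is trivial on the stabilizer of some vector of $V_p$. Such a stabilizer contains reflections in vectors of every nonzero norm, and their conjugates generate $G_p$. Thus $\pi$ consists of the constants, and any nonzero $\phi\ge0$ has a nonzero lift.

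Otherwise (d) applies to almost all $\pi_p$. Outside a finite set $S$, the module $\Theta(\pi_p)$ is unramified, so $\Theta(\pi_p)_N\neq0$. By Lemma \ref{local}, $\pi_p$ is the spherical constituent of some $I_P(\xi_p)$. Put $\alpha_p=\xi_p(p)$. Then
\begin{equation}\label{L}
L^S(s,\pi)=Z(s)\prod_{p\notin S}(1-\alpha_pp^{-s})^{-1}(1-\alpha_p^{-1}p^{-s})^{-1}.
\end{equation}
Here $Z(s)$ is the product of $\zeta^S(s-j)$ over $j=\rho-1,\rho-2,\dots,1-\rho$, multiplied for even $n$ by the Dirichlet $L$-function of the discriminant of $V$. It is holomorphic for $\mathrm{Re}\,s>\rho$ and has a pole at $\rho$.

We now bound $\alpha_p$. For large $p$, the self-dual lattice in $V_p$ splits off three hyperbolic planes. Let $d$ act on each of them by $\mathrm{diag}(p^{-1},p)$, and trivially on their complement. The representation $I_P(\xi_p)$ consists of homogeneous functions on the isotropic cone. So $\varphi(d)$ is the average of $\|dx\|^{-\rho}\alpha_p^{\log_p\|dx\|}$ over primitive isotropic $x$, and $\|dx\|\in\{p,1,p^{-1}\}$. Since $\varphi$ is invariant under $\alpha_p\mapsto\alpha_p^{-1}$,
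\[
\varphi(d)=c_1p^{-\rho}(\alpha_p+\alpha_p^{-1})+c_0,
\]
where $c_i$ is the proportion of $x$ with $\|dx\|=p^i$. If $\|dx\|\neq p$, then three coordinates of $x$ vanish modulo $p$. There are $p^{n-1}(1+o(1))$ isotropic vectors modulo $p$, so $c_0\le1-c_1=O(p^{-2})$.

Apply (d) with $\Sigma=\{\varepsilon_1+\varepsilon_2,\varepsilon_3\}$ if the relative root system has type $B$, and with $\Sigma=\{\varepsilon_1+\varepsilon_2,\varepsilon_3+\varepsilon_4\}$ if it has type $D$. In both cases $|\varphi(d)|\le6p^{-3/2}$. Hence $|\alpha_p|^{\pm1}=O(p^{\rho-3/2})$. After enlarging $S$, the product in \eqref{L} is holomorphic and nonzero for $\mathrm{Re}\,s>\rho-\frac12$.

Thus (e) applies. The nonzero lift forces $\Theta(\pi_p\otimes\epsilon_p)\ne0$ for each $p$, so $\epsilon_p=1$ by (c). Since $\epsilon$ is automorphic, $\epsilon_\infty=1$ too. So $\pi$ itself has a nonzero ad\`elic lift. The forms in $\pi$ are invariant under $O(V\otimes\mathbb R)$. Hence each Fourier coefficient of the ad\`elic lift is a spherical average of the archimedean Schwartz function times a coefficient of some $\theta(\phi,\Phi)$. These series therefore cannot all vanish. \qed

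\noindent{\it Proof of Theorem \ref{thmB}.}
Let $\mathcal D=(\cS(V)\otimes\mathcal A)_G$. Every $\Gamma$-invariant linear map $\mu$ on $\cS(V)$ induces a linear map on $\mathcal D$ by
\[
\tilde\mu(\phi\otimes\Phi)=\int_{\Gamma\backslash G}\mu(g\phi)\,\Phi(g)\,dg .
\]
For $\mu=\theta$ this is the theta lift. We claim that $\tilde\theta$ is injective.

Write $\mathcal A=\bigoplus\pi\otimes M_\pi$, with $M_\pi$ the multiplicity space. Then $\mathcal D=\bigoplus\Theta(\pi)\otimes M_\pi$, and the nonzero $\Theta(\pi)$ are irreducible and pairwise non-isomorphic. The kernel of $\tilde\theta$ is $H$-stable. Indeed, the ad\`elic lift is left invariant under $SL_2(\Q)$, and so is determined by the classical series, by strong approximation. A nonzero kernel would therefore contain a nonzero subspace $\Theta(\pi)\otimes m$ with $m\in M_\pi$. This contradicts Lemma \ref{global} for the subspace $\pi\otimes m$ of $\mathcal A$, and the claim follows.

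Now suppose that $\theta(\phi)=0$. Let $K\subset G$ be a compact open subgroup fixing $\phi$. Let $\Phi\in\mathcal A$ be the indicator function of $\Gamma\backslash\Gamma K$, divided by its volume. Then $\tilde\mu(\phi\otimes\Phi)=\mu(\phi)$ for all $\mu$. Taking $\mu=\theta$ shows that $\phi\otimes\Phi=0$ in $\mathcal D$. Hence every $\Gamma$-invariant functional vanishes on $\phi$. This means that $\phi$ lies in the span of the functions $\phi'-\gamma\phi'$. The converse is clear. \qed

\section{Linear relations among mock theta series}\label{sec5}

Let $f=\sum\phi_is_{c_i}$ be a wedge function on $V$, with all $c_i$ in the closure of one component of $\{Q<0\}$. We scale each anisotropic $c_i$ so that $Q(c_i)=-d_i$, with $d_i$ a squarefree positive integer. The first lemma says that the shadow of $\theta(f)$ vanishes when $\theta(f)$ does.

\begin{lem}\label{shadow}
If $\theta(f)=0$, then for every squarefree $d>0$ and every $t\in\Q$,
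\[
\sum_{i:\,d_i=d}\ \sum_{w\in c_i^\perp}\big(\phi_i(tc_i+w)-\phi_i(-tc_i+w)\big)q^{Q(w)}=0 .
\]
\end{lem}

\pf Let $q=e^{2\pi i\tau}$. For each anisotropic $c_i$, write $\phi_i(tc_i+w)$ as a finite sum of products $\alpha(t)\beta(w)$ of periodic functions. To each product attach the modular form $g_j(\tau)=\theta(\beta)$ and the weight $3/2$ cusp form
\[
u_j(z)=\sqrt{d_i}\,\sum_tt\,\alpha(t)e^{2\pi id_it^2z}.
\]
By Zwegers \cite[Ch.~2 and Ch.~4]{zw}, for an absolute constant $C\ne0$ the function
\[
\theta(f)+C\sum_jg_j(\tau)\int_{-\bar\tau}^{i\infty}\frac{u_j(z)\,dz}{\sqrt{-i(z+\tau)}}
\]
transforms with weight $(n+1)/2$ under a congruence subgroup. (For isotropic $c_i$, take a limit in the characteristics of his theta function, which admissibility permits.)

Now use $\theta(f)=0$, and apply an element of a sufficiently small congruence subgroup that does not fix $\infty$. Each integral transforms with weight $1/2$, up to a period integral starting at a rational number $x$. Hence
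\[
\int_x^{i\infty}\frac{U_\tau(z)\,dz}{\sqrt{-i(z+\tau)}}=0,\qquad\text{where}\quad U_\tau(z)=\sum_jg_j(\tau)u_j(z).
\]
Replace $\tau$ by $\tau+mN$, where $N$ is a common period of the $g_j$, and expand asymptotically as $m\to\infty$. We see that all moments of $U_\tau$ on the vertical ray from $x$ vanish. As $U_\tau$ decays exponentially on this ray, $U_\tau=0$. The numbers $dt^2$ with $d$ squarefree and $t>0$ are distinct, so the lemma follows by taking Fourier coefficients in $z$. \qed

\begin{lem}\label{generic}
Given finitely many $\phi_j\in\cS(V)$, there are a positive definite line $\Q b$, a periodic function $u$ on it with $\theta(u)\ne0$, and an isotropic vector $\ell\in V\perp\Q b$ outside $V$, such that every $(\phi_j\times u)s_\ell$ is admissible.
\end{lem}

\pf Choose $c\in V$ with $Q(c)<0$. Put $Q(b)=-Q(c)$ and $\ell=c+b$. On the supports of the $\phi_j$, the values $(c,v)$ lie in $\frac1M\Z$ for some $M$. Let $u$ be the indicator function of the set of $tb$ with $2Q(b)t\in\frac1{2M}+\Z$. Then $(\ell,v+tb)\neq0$ on the support of each $\phi_j\times u$. \qed

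\noindent{\it Proof of Theorem \ref{thmC}.}
We are free to multiply $f$ by periodic functions with nonzero theta series on positive definite spaces. In particular, we may assume that $V$ has signature $(n,1)$ with $n\ge7$.

We first remove the anisotropic $c_i$. For each $d$ that occurs, Witt's theorem gives a vector $c$ and isometries $\gamma_i$ with $\gamma_ic_i=c$ whenever $d_i=d$. Put $\Phi=\sum_{d_i=d}\gamma_i\phi_i$, and let $r$ be the reflection in $c$. By Lemma \ref{shadow}, for each $t$ the function $w\mapsto(\Phi-r\Phi)(tc+w)$ on $c^\perp$ has zero theta series. As $t$ varies, these functions are finite in number and depend periodically on $t$. So Theorem \ref{thmB} shows that $\Phi-r\Phi$ is a finite sum of terms $\xi-\gamma\xi$ with $\xi\in\cS(V)$ and $\gamma c=c$. Moreover,
\[
2\Phi s_c=(\Phi-r\Phi)s_c+\big(\Phi s_c-r(\Phi s_c)\big).
\]
It follows that, as functions on $V$,
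\[
f=f_0+\sum_j\big(\xi_js_{e_j}-\gamma_j(\xi_js_{e_j})\big).
\]
Here $f_0$ is the sum of the terms of $f$ with isotropic $c_i$, the $\xi_j$ are periodic, $Q(e_j)<0$, and $\gamma_j\in O(V)$.

Apply Lemma \ref{generic} to the $\xi_j$, and keep the same notation on the enlarged space. Choose the sign of $\ell_j=\pm\ell$ so that $w_j=\xi_j(s_{e_j}-s_{\ell_j})$ is a wedge function. Since $w_j\sim\gamma_jw_j$, we have
\[
f\sim f-\sum_j(w_j-\gamma_jw_j).
\]
The right side is a wedge function involving only isotropic vectors. Write it as $\sum\phi_ks_{m_k}$, with the $m_k$ on the boundary of one component, so that $\sum\phi_k=0$.

Next we reduce to Kronecker's series. Apply Lemma \ref{generic} again, obtaining a new vector $\ell$, which we take on the boundary of the same component. Then $f\sim\sum\phi_k(s_{m_k}-s_\ell)$, and each pair $m_k,\ell$ spans a hyperbolic plane. By Witt's theorem, we can move all these pairs, suitably scaled, to one fixed pair. In suitable coordinates,
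\[
Q=xy+Q(w)\quad(w\in W),\qquad f\sim\Phi(x,y,w)\,\sg(x,y),
\]
where $W$ is positive definite, and $\Phi$ is periodic and vanishes when $xy=0$. Cut $\Phi$ into cosets, with a common period $N$ in $x$ and $y$, and divide all sizes by $N^2$. We get
\[
f\sim\sum_{k=1}^pK(a_k,b_k)\times\beta_k,\qquad0<a_k,b_k<1,\quad\beta_k\in\cS(W).
\]

Finally, multiply by $\prod_k\vartheta(a_k)\vartheta(b_k)$, whose theta series is nonzero. By Lemma \ref{kron}, the product is equivalent to $E\times\Psi$, where
\[
\Psi=\sum_{k=1}^p\beta_k\times\vartheta(a_k+b_k)\times\prod_{l\ne k}\vartheta(a_l)\vartheta(b_l).
\]
This is a periodic function on one positive definite space of dimension at least $7$. Since $\theta(f)=0$ and $E$ has a nonzero generating function, $\theta(\Psi)=0$. Theorem \ref{thmB} gives $\Psi\sim0$, which completes the proof. \qed

\noindent{\it Proof of Theorem \ref{thmD}.}
Lemma \ref{kron} gives an elementary proof of
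\[
K(\tfrac13,\tfrac13)\,\vartheta(\tfrac13)^2=\eta_1^3\,\vartheta(\tfrac23)\ne0 .
\]
The left side comes from a wedge function, and the right side from a positive definite space, both of dimension $4$. Multiply the given identity by this series, using the left side for the definite terms and the right side for the others. We may thus assume that every $f_i$ is a wedge function.

It remains to bring all terms into one space. In the Grothendieck--Witt group of $\Q$, let $I$ be the set of differences $[U]-[U']$ of positive definite spaces with the following property: there are periodic functions $u$ on $U$ and $u'$ on $U'$ such that $\theta(u)=\theta(u')\neq0$ has an elementary proof. Then $I$ is a subgroup, and it is stable under scaling by positive rationals.

Let $\langle m\rangle$ be the line with form $mx^2/2$. By the triple product, $q^{(m-2a)^2/8m}J_{a,m}$ is a theta series on $\langle m\rangle$, and $\eta_m$ is one on $\langle3m\rangle$. Regrouping factors proves
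\[
J_{1,4}J_2=J_1J_4,\qquad J_{1,2}J_2=J_1^2,\qquad\prod_{a=1}^{(p-1)/2}J_{a,p}=J_1J_p^{(p-3)/2}\quad(p\text{ an odd prime}).
\]
In each identity the normalizing powers of $q$ on the two sides agree. They have exponents $\frac5{24}$, $\frac1{12}$ and $\frac{(p-1)(p-2)}{48}$. Hence, modulo $I$,
\[
\langle1\rangle+\langle6\rangle\equiv2\langle3\rangle\equiv\langle2\rangle+\langle6\rangle,\qquad\tfrac{p-1}2\langle p\rangle\equiv\langle3\rangle+\tfrac{p-3}2\langle3p\rangle .
\]
The first pair gives $\langle2\rangle\equiv\langle1\rangle$. By scaling, $\langle6\rangle\equiv\langle3\rangle$, and so $\langle3\rangle\equiv\langle1\rangle$. The last relation then gives $\langle p\rangle\equiv\langle1\rangle$. Thus $\langle m\rangle\equiv\langle1\rangle$ for all positive rational $m$. Since $\langle m\rangle+\langle-m\rangle$ is independent of $m$, any two spaces of the same signature are congruent modulo $I$.

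Consequently, for each $i$ there are $u_i$ on $U_i$ and $u_i'$ on $U_i'$ as above, with $V_i\perp U_i'\cong V_1\perp U_i$. Multiply the identity by $\prod_j\theta(u_j)$, and replace $u_i$ by $u_i'$ in the $i$th term. After applying isometries, all terms are wedge functions on $V_1\perp U_1\perp\dots\perp U_r$. Apply Theorem \ref{thmC} to their sum, and remove all the auxiliary factors by Lemma \ref{cancel}. \qed

\section{Further remarks}\label{sec6}

The bijections of Theorem \ref{thmA} are explicit, but they use the involution principle and a division by an integer. They are therefore not direct in the way that those of \cite{ly} are, and a direct description would be of interest. We have also not treated the formulation of the conjectures in terms of ranks modulo $5$ \cite{ag}.

The relation in Theorem \ref{thmB} can be verified by a finite computation, so it can in principle be found by exhaustive search. Our proof gives no bound on its length. We do not know whether the theorem holds with integer coefficients, or whether the factor $u$ in Theorem \ref{thmC} can be omitted in large dimension. Nor do we know the least dimension from which Theorem \ref{thmB} holds. We expect it to fail in dimension $3$, where a theta lift can vanish because a central $L$-value does.

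\begin{thebibliography}{99}\small
\bibitem{agrs} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, Multiplicity one theorems, Ann. of Math. 172 (2010), 1407--1434.
\bibitem{and} N. Andersen, Vector-valued modular forms and the mock theta conjectures, arXiv:1604.05294.
\bibitem{a72} G.E. Andrews, Sieves in the theory of partitions, Amer. J. Math. 94 (1972), 1214--1230.
\bibitem{a86} G.E. Andrews, The fifth and seventh order mock theta functions, Trans. Amer. Math. Soc. 293 (1986), 113--134.
\bibitem{ady} G.E. Andrews, A. Dixit and A.J. Yee, Partitions associated with the Ramanujan/Watson mock theta functions $\omega(q)$, $\nu(q)$ and $\phi(q)$, Res. Number Theory 1 (2015), Paper 19.
\bibitem{ag} G.E. Andrews and F.G. Garvan, Ramanujan's ``lost'' notebook VI: the mock theta conjectures, Adv. Math. 73 (1989), 242--255.
\bibitem{ay} G.E. Andrews and A.J. Yee, Some identities associated with mock theta functions $\omega(q)$ and $\nu(q)$, arXiv:1709.03213.
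\bibitem{bmm} N. Bergeron, J. Millson and C. Moeglin, Hodge type theorems for arithmetic manifolds associated to orthogonal groups, arXiv:1110.3049.
\bibitem{bdg} B.C. Berndt, A. Dixit and R. Gupta, Generalizations of the Andrews--Yee identities associated with the mock theta functions $\omega(q)$ and $\nu(q)$, arXiv:2101.11779.
\bibitem{bre} D.M. Bressoud, Extension of the partition sieve, J. Number Theory 12 (1980), 87--100.
\bibitem{cao} Z. Cao, Integer matrix exact covering systems and product identities for theta functions, Int. Math. Res. Not. (2011), 4471--4514.
\bibitem{czz} R. Chen, H. Zhou and X.-J. Zhu, Theta relations, arXiv:2610.27959.
\bibitem{cs} J.H. Conway and N.J.A. Sloane, Four-dimensional lattices with the same theta series, Int. Math. Res. Not. (1992), 93--96.
\bibitem{cl} S. Corteel and J. Lovejoy, Frobenius partitions and the combinatorics of Ramanujan's ${}_1\psi_1$ summation, J. Combin. Theory Ser. A 97 (2002), 177--183.
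\bibitem{dy} F.J. Dyson, A new symmetry of partitions, J. Combin. Theory 7 (1969), 56--61.
\bibitem{fp} D. Feldman and J. Propp, Producing new bijections from old, Adv. Math. 113 (1995), 1--44.
\bibitem{fol} A. Folsom, A short proof of the mock theta conjectures using Maass forms, Proc. Amer. Math. Soc. 136 (2008), 4143--4149.
\bibitem{gt} W.T. Gan and S. Takeda, A proof of the Howe duality conjecture, J. Amer. Math. Soc. 29 (2016), 473--493.
\bibitem{gm} A.M. Garsia and S.C. Milne, A Rogers--Ramanujan bijection, J. Combin. Theory Ser. A 31 (1981), 289--339.
\bibitem{gjs} D. Ginzburg, D. Jiang and D. Soudry, Poles of $L$-functions and theta liftings for orthogonal groups, J. Inst. Math. Jussieu 8 (2009), 693--741.
\bibitem{hick} D. Hickerson, A proof of the mock theta conjectures, Invent. Math. 94 (1988), 639--660.
\bibitem{hm} D. Hickerson and E. Mortenson, Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I, Proc. London Math. Soc. 109 (2014), 382--422.
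\bibitem{js} J.T. Joichi and D. Stanton, An involution for Jacobi's identity, Discrete Math. 73 (1989), 261--271.
\bibitem{ly} F.Z.K. Li and J.Y.X. Yang, Combinatorial proofs for identities related to generalizations of the mock theta functions $\omega(q)$ and $\nu(q)$, arXiv:1802.00959.
\bibitem{moe} C. Moeglin, Non nullit\'e de certains rel\`evements par s\'eries th\^eta, J. Lie Theory 7 (1997), 201--229.
\bibitem{mvw} C. Moeglin, M.-F. Vign\'eras and J.-L. Waldspurger, Correspondances de Howe sur un corps $p$-adique, Lecture Notes in Math. 1291, Springer, 1987.
\bibitem{mum} D. Mumford, On the equations defining abelian varieties, II, Invent. Math. 3 (1967), 75--135.
\bibitem{oh} H. Oh, Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants, Duke Math. J. 113 (2002), 133--192.
\bibitem{pak} I. Pak, Partition bijections, a survey, Ramanujan J. 12 (2006), 5--75.
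\bibitem{sz} C. Sandon and F. Zanello, Warnaar's bijection and colored partition identities, I, arXiv:1112.2637.
\bibitem{sunzhu} B. Sun and C.-B. Zhu, Conservation relations for local theta correspondence, J. Amer. Math. Soc. 28 (2015), 939--983.
\bibitem{zw} S. Zwegers, Mock Theta Functions, Ph.D. thesis, Utrecht University, 2002.
\end{thebibliography}

\end{document}
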